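# Fields of moduli of Hurwitz curves with simple automorphism group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every number field is shown to be the field of moduli of a Hurwitz curve whose automorphism group is simple. We also prove that, for each hyperbolic type, the absolute Galois group of $\mathbb Q$ acts faithfully on the regular dessins of that type with simple automorphism group.

## 1. Introduction

By Belyi's theorem [1], the group $\mathcal G=\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts faithfully on dessins, that is, on covers of the projective line branched over three marked rational points. The *field of moduli* of a dessin is the fixed field of its stabilizer. A dessin is *regular* if the cover is Galois. Its *type* is then the triple $(n_1,n_2,n_3)$ of ramification indices, and the type is *hyperbolic* if $\sum 1/n_i<1$.

Regular dessins of type $(2,3,7)$ correspond bijectively and $\mathcal G$-equivariantly to Hurwitz curves, the curves of genus $g\ge2$ with $84(g-1)$ automorphisms. Such a curve has a model over its field of moduli (see [13]).

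González-Diez and Jaikin-Zapirain [8] proved that $\mathcal G$ acts faithfully on the regular dessins of any fixed hyperbolic type. Kucharczyk [13] drew consequences for Hurwitz curves. The recent preprint [22] shows that every number field is the field of moduli of a Hurwitz curve. These results do not produce simple automorphism groups. The curves in [22], for instance, are abelian unramified covers of smaller Hurwitz curves.

Simple groups are the basic case, since a Hurwitz curve has a simple group exactly when it is not a Galois cover of a smaller Hurwitz curve. Macbeath's curves [15], with groups $\mathrm{PSL}(2,q)$, have fields of moduli inside $\mathbb Q(\cos\frac{2\pi}{7})$ by Streit [20]. Lucchini, Tamburini and Wilson [14] showed that linear groups of large rank are Hurwitz groups, but their generators do not reveal the fields of moduli. The problem of describing the Galois action on regular dessins with simple group was studied by Broughton [3] and Guillot [9]. We know of no earlier proof that this action is faithful for any fixed type.

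Our first theorem determines the fields of moduli that occur for Hurwitz curves with simple group.

**Theorem 1.1.** *Let $K\subset\overline{\mathbb Q}$ be a number field. There are infinitely many integers $d$ such that, for every sufficiently large prime $p\equiv2\pmod{21}$, some Hurwitz curve has automorphism group $\mathrm{PSL}(d,p^6)$ and field of moduli exactly $K$.*

For arbitrary types we prove the following.

**Theorem 1.2.** *Fix a hyperbolic type and a number field $K\subset\overline{\mathbb Q}$. There are an integer $d\ge3$ and infinitely many primes $p$ such that some regular dessin of this type has automorphism group $\mathrm{PSL}(d,p)$ and field of moduli containing $K$. In particular, $\mathcal G$ acts faithfully on the regular dessins of this type with simple automorphism group.*

The proofs encode $K$ in a representation of the triangle group with finite image. We then apply a long sequence of Katz's middle convolutions [12]. Each step is invertible and compatible with $\mathcal G$, so $K$ can still be recovered. The sequence realizes a translation in an affine Weyl group, chosen to restore the local monodromy orders. The resulting representation is Zariski dense, and we reduce it modulo $p$.

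Middle convolution was applied to Galois realizations of classical groups in [5, 6]. We use its description by reflections, due to Crawley-Boevey [4]. Translations of this kind also occur in the theory of difference Painlevé equations [2].

Section 2 contains background, and Section 3 constructs the translations. Sections 4 and 5 determine the monodromy groups and their finite quotients. Theorem 1.1 is proved in Section 6 and Theorem 1.2 in Section 7.

## 2. Background

Fix a hyperbolic triple $n_1\le n_2\le n_3$ with least common multiple $n$. After a Möbius transformation over $\mathbb Q$, the branch points are $0,1,-1$. Their complement in $\mathbb P^1$ has fundamental group $F=\langle x_1,x_2,x_3\mid x_1x_2x_3=1\rangle$. Adding the relations $x_i^{n_i}=1$ gives the triangle group $\Delta$, which acts on the upper half plane $\mathbb H$.

A *surface kernel* is a torsion-free normal subgroup $\Lambda$ of finite index in $\Delta$. Surface kernels correspond to regular dessins of our type, with automorphism group $\Delta/\Lambda$.

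Each $\sigma\in\mathcal G$ induces an automorphism $\phi_\sigma$ of the profinite completion $\widehat F$, defined up to inner automorphisms. It sends $x_i$ to a conjugate of $x_i^{\chi(\sigma)}$, where $\chi$ is the cyclotomic character. Thus $\mathcal G$ permutes the normal subgroups of finite index in $\Delta$, with open stabilizers. On surface kernels this is the action on dessins. Put $\mathcal G_K=\mathrm{Gal}(\overline{\mathbb Q}/K)$.

If a representation $V$ extends continuously to $\widehat F$, put $V^\sigma=V\circ\phi_\sigma$. For $\tau\in\mathrm{Aut}(\mathbb C)$, let ${}^\tau V$ be obtained by applying $\tau$ to matrix entries. The group of $s$-th roots of unity is denoted by $\mu_s$.

We use the following results.

**(R1)** (González-Diez, Jaikin-Zapirain [8].) The group $\mathcal G$ acts faithfully on the surface kernels in $\Delta$.

**(R2)** (Scott [19].) Suppose that $B_1,B_2,B_3\in\mathrm{GL}(d,\mathbb C)$ generate an irreducible group and have scalar product. Then the dimensions of their centralizers sum to at most $d^2+2$.

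**(R3)** (Nagell [17].) Let $f\in\mathbb Z[X]$ be quadratic and irreducible over $\mathbb Q$. If $P_x$ is the largest prime factor of $\prod_{1\le k\le x}f(k)$, then $P_x/x\to\infty$.

**(R4)** (Strong approximation [21, 18].) Let $\Gamma\le\mathrm{SL}(d,\mathbb C)$ be finitely generated and Zariski dense, with traces in a number field $E$. Let $E_0$ be the field generated by its adjoint traces. For all but finitely many primes $\mathfrak p$ of $E$, there is a reduction $\Gamma\to\mathrm{SL}(d,\mathbb F_{\mathfrak p})$, and it is surjective provided that $E_0$ has the same residue field $\mathbb F_{\mathfrak p}$.

For a surface kernel $\Lambda$ and a prime $\ell$, put $\Lambda[\ell]=[\Lambda,\Lambda]\Lambda^\ell$.

**Lemma 2.1.** *Let $G=\Delta/\Lambda$, let $\ell>\max(126,|G|)$, and put $A=\Lambda/\Lambda[\ell]$. Then $\Delta/\Lambda[\ell]=A\rtimes G$, with $G$ faithful on $A$. The preimage $\Gamma$ of a complement has core $\Lambda[\ell]$, and the following hold.*

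1. *Each nontrivial power of $x_i$ fixes at most $|A|/\ell$ points of $\Delta/\Gamma$.*
2. *The element $x_i$ fixes $\ell^{2g_i}$ points, where $g_i$ is the genus of $\Lambda\langle x_i\rangle\backslash\mathbb H$.*
3. *The curve $\Gamma\backslash\mathbb H$ has genus at least $2$.*

*Proof.* The extension splits by the Schur–Zassenhaus theorem. Automorphisms of a curve of genus at least $2$ act faithfully on its homology modulo an odd prime. So $G$ is faithful on $A$, and the core is $\Lambda[\ell]$.

The action on $\Delta/\Gamma\cong A$ is affine, which gives (1). By coprimality, $x_i$ has a fixed point and $A^{x_i}\cong H_1(\Lambda\langle x_i\rangle\backslash\mathbb H,\mathbb F_\ell)$. This gives (2).

By (1) and orbit counting, $x_i$ has at most $|A|(1/n_i+1/\ell)$ cycles. The Riemann–Hurwitz formula now gives $2g-2\ge|A|(1/42-3/\ell)>0$. ∎

**Lemma 2.2.** *For every number field $K$ there is a surface kernel $\Lambda_K$ whose stabilizer lies in $\mathcal G_K$, and such that each $\Lambda_K\langle x_i\rangle\backslash\mathbb H$ has positive genus.*

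*Proof.* By (R1) and the compactness of $\mathcal G\setminus\mathcal G_K$, there are surface kernels $\Lambda_1,\dots,\Lambda_s$, with $s\ge1$, whose common stabilizer lies in $\mathcal G_K$. Choose distinct primes $\ell_j$ exceeding $126$ and all the indices of these subgroups. Put $\Lambda_K=\bigcap_j\Lambda_j[\ell_j]$.

The group $\Delta/\Lambda_K$ is a subdirect product of the groups $A_j\rtimes G_j$ of Lemma 2.1. Hence $A_j$ is its normal Sylow $\ell_j$-subgroup, with centralizer $\Lambda_j/\Lambda_K$. So an element of $\mathcal G$ fixing $\Lambda_K$ fixes every $\Lambda_j$.

Finally, $\Lambda_K\langle x_i\rangle$ lies in a conjugate of the group $\Gamma$ attached to $(\Lambda_1,\ell_1)$, by Lemma 2.1(2). Apply Lemma 2.1(3). ∎

## 3. Middle convolution

Let $L$ be the lattice of integer arrays $m=(m_{ij})$, with $1\le i\le3$ and $1\le j\le n_i$, whose three rows have a common sum $d(m)$. Put
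$$(m,m')=\sum_{i,j}m_{ij}m'_{ij}-d(m)d(m').$$
In terms of the unit arrays $e_{ij}$, the vectors $\epsilon_0=e_{11}+e_{21}+e_{31}$ and $\epsilon_{ij}=e_{i,j+1}-e_{ij}$ form a basis of $L$. They are the simple roots of a star-shaped diagram. Write $s_v$ for the reflection in $\epsilon_v$.

For an array $\xi=(\xi_{ij})$ with entries in $\mu_n$, define $q_\xi(m)=\prod\xi_{ij}^{m_{ij}}$. Let $\mathrm{Irr}(\xi,m)$ be the set of isomorphism classes of irreducible complex representations of $F$ in which
$$\prod_j(x_i-\xi_{ij})=0,\qquad m_{ij}=\operatorname{rk}\prod_{l<j}(x_i-\xi_{il})-\operatorname{rk}\prod_{l\le j}(x_i-\xi_{il}).$$
If $(m,m)<0$, these representations have dimension at least $2$. The next statement is then contained in [4, Section 2 and Theorem 3.2].

**(R5)** If $(m,m)<0$ and $q_\xi(\epsilon_v)\ne1$, there is a bijection $\mathrm{Irr}(\xi,m)\to\mathrm{Irr}(\xi',s_vm)$, where $\xi'$ has entries in $\mu_n$ and $q_{\xi'}=q_\xi\circ s_v$.

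For $v\ne0$, the representation is unchanged and two entries of $\xi$ are interchanged. For $v=0$, the map is
$$V\longmapsto\mathcal T\otimes\mathrm{MC}_\lambda(\mathcal T\otimes V),\qquad\lambda=q_\xi(\epsilon_0).$$
Here $\mathcal T$ is the rank one local system on $U=\mathbb A^1\setminus\{0,1,-1\}$ with local monodromies $\xi_{i1}^{-1}$.

The middle convolution has a geometric description [12, 7]. Let $\pi:U^2\setminus\{x=y\}\to U$ be the projection to $y$, and let $\mathcal L_\lambda$ be the Kummer local system. Then $\mathrm{MC}_\lambda(V)$ is the image of $R^1\pi_!\to R^1\pi_*$ applied to $V(x)\otimes\mathcal L_\lambda(y-x)$. The same construction applies to lisse étale sheaves and agrees with the topological one [5, Section 4].

Let $\Phi$ be a composite of these operations and of twists by characters with values in $\mu_n$. For $u\in(\mathbb Z/n)^\times$, let $\Phi^{(u)}$ be obtained by raising all parameters to the $u$-th power. If $V$ has finite image and $\tau\in\mathrm{Aut}(\mathbb C)$ acts on $\mu_n$ as the $u$-th power, then
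$${}^\tau\Phi(V)\cong\Phi^{(u)}({}^\tau V),\qquad\Phi(V)^*\cong\Phi^{(-1)}(V^*),\qquad\Phi(V)^\sigma\cong\Phi^{(\chi(\sigma))}(V^\sigma).\tag{1}$$
The first formula is a change of coefficients, and the second is Poincaré duality. In the third we identify $\mathbb C$ with $\overline{\mathbb Q}_p$, for any prime $p$, so that $\Phi(V)$ extends continuously to $\widehat F$. It holds because $\pi$ is defined over $\mathbb Q$ and $\sigma$ raises the monodromy of Kummer sheaves to the power $\chi(\sigma)$.

We now choose an affine subdiagram. Put
$$(a_1,a_2,a_3)=\begin{cases}(3,3,3)&\text{if }n_1\ge3,\\(2,4,4)&\text{if }n_1=2,\ n_2\ge4,\\(2,3,6)&\text{if }n_1=2,\ n_2=3.\end{cases}$$
Then $a_i\le n_i$, $a_3<n_3$ and $\sum1/a_i=1$. The arrays supported on $j\le a_i$ form an affine root lattice $L_0$ of type $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$. The form is positive semidefinite on $L_0$. Its radical is generated by $\delta$, where $\delta_{ij}=a_3/a_i$ for $j\le a_i$.

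From now on, the $i$-th row of $\xi$ lists $\mu_{n_i}$. Write $S_i=\{\xi_{ij}:j\le a_i\}$, $q=q_\xi$ and $\mathrm{Irr}(m)=\mathrm{Irr}(\xi,m)$. Thus $\mathrm{Irr}(m)$ consists of the irreducible representations of $\Delta$ in which $x_i$ has the eigenvalue $\xi_{ij}$ with multiplicity $m_{ij}$.

**Lemma 3.1.** *One can choose $\xi$ and $\beta\in L_0$, with $(\beta,\beta)>0$, so that*

1. *$S_3$ is not a coset of a subgroup of $\mathbb C^\times$;*
2. *every real root $\gamma\in L_0$ with $q(\gamma)=1$ is orthogonal to $\beta$.*

*Proof.* Put $\zeta=\exp(2\pi\sqrt{-1}/n_3)$.

For the type $(2,3,7)$, take $S_3=\{1,\zeta,\dots,\zeta^5\}$. Order $\mu_3$ as $(1,\omega,\omega^2)$ and let $\beta=e_{22}-e_{23}$. The component of $q(\gamma)$ in $\mu_3$ is $\omega^{(\gamma,\beta)}$. Since $|(\gamma,\beta)|\le2$, (2) follows.

For the other types, choose $S_1$ and $S_2$ closed under inversion. Then $q(\delta)=\pm\prod_{s\in S_3}s$. Let $S_3$ consist of $a_3+1$ consecutive powers of $\zeta$ with one omitted. Varying the first power and the omitted one gives any prescribed product in $\mu_{n_3}$. So we may arrange that $q(\delta)=1$ if $n_3$ is even, and that $q(\delta)=\pm1$ otherwise.

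The set $S_3$ contains two consecutive powers of $\zeta$. This proves (1). It also shows that the induced homomorphism
$$\bar q:L_0/\mathbb Z\delta\longrightarrow\mu_n/\langle q(\delta)\rangle$$
has order at least $n_3>a_3$.

Regard $\bar q$ as a point of the compact torus dual to this finite root lattice. Up to the Weyl group, it is represented by a point of the fundamental alcove. If the roots in $\ker\bar q$ had full rank, that point would be a vertex. Its order would then be at most the largest coefficient of the highest root, which is $a_3$. Hence these roots do not have full rank, and we take $\beta\notin\mathbb Z\delta$ orthogonal to them. ∎

We keep the choices made in this proof, and replace $\beta$ by $n\cdot100!\cdot\beta$. For $\alpha\in L_0$, the translation
$$t_\alpha(m)=m+(m,\delta)\alpha-\Big((m,\alpha)+\tfrac12(\alpha,\alpha)(m,\delta)\Big)\delta\tag{2}$$
of $L$ belongs to the group generated by the simple reflections of $L_0$. Indeed, $t_\alpha=s_{\delta-\alpha}s_\alpha$ for a real root $\alpha$, and $t_\alpha t_{\alpha'}=t_{\alpha+\alpha'}$ (see [10, §6.5]).

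**Proposition 3.2.** *Let $m\in L$ have positive entries and satisfy $(m,m)<0$. Put $m(k)=t_{k\beta}(m)$ and $d_k=d(m(k))$.*

1. *For every $k\ge1$, a composite $\Phi_k$ as above maps $\mathrm{Irr}(m)$ bijectively to $\mathrm{Irr}(m(k))$.*
2. *The entries $m(k)_{ij}$ with $j>a_i$ do not depend on $k$, and $m(k)/d_k\to\delta/a_3$.*
3. *The function $d_k$ is a quadratic polynomial in $\mathbb Z[k]$, irreducible over $\mathbb Q$. It tends to infinity and satisfies $d_k\equiv d(m)\pmod{100!}$.*

*Proof.* Take a reduced expression $t_{k\beta}=s_{v_r}\cdots s_{v_1}$. To apply (R5) at step $j$, we need $q(\gamma_j)\ne1$ for $\gamma_j=s_{v_1}\cdots s_{v_{j-1}}\epsilon_{v_j}$. The root $\gamma_j$ is positive, while
$$t_{k\beta}\gamma_j=\gamma_j-k(\gamma_j,\beta)\delta$$
is negative. Thus $(\gamma_j,\beta)\ne0$, and Lemma 3.1 gives $q(\gamma_j)\ne1$.

Since $t_{k\beta}$ is the identity modulo $nL$, the final array $\xi'$ satisfies $q_{\xi'}=q$. Evaluating on simple roots gives $\xi'_{ij}=c_i\xi_{ij}$ with $c_1c_2c_3=1$. A twist by $x_i\mapsto c_i^{-1}$ proves the first assertion.

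As $(m,\delta)=-\sum_i(a_3/a_i)\sum_{j>a_i}m_{ij}<0$, formula (2) gives everything else except irreducibility. For every real $k$ we have $(m(k),m(k))=(m,m)<0$. An array with $d=0$ has nonnegative norm, so $d_k$ has no real zero. ∎

## 4. Some reductions

In this section and the next, $m$ is as in Proposition 3.2, and we assume that

$$\text{the type is }(2,3,7),\text{ or }d(m)\text{ has no prime factor below }100.\tag{3}$$

In the second case $d_k$ has no prime factor below $100$ either.

Let $W\in\mathrm{Irr}(m(k))$ and $d=d_k$. The total multiplicity $R=\sum_i\sum_{j>a_i}m_{ij}$ of eigenvalues outside the sets $S_i$ is independent of $k$. Put $(b_1,b_2,b_3)=(a_1,a_2,a_3-1)$, so that $\sum1/b_i\ge31/30$.

**Lemma 4.1.** *For large $k$, every $W\in\mathrm{Irr}(m(k))$ is primitive.*

*Proof.* Suppose that $\Delta$ permutes $t>1$ direct summands of $W$ transitively. A cycle of $x_i$ of length $c$ contributes $d/t$ cosets of $\mu_c$ to its spectrum. If $c>b_i$, none of these cosets lies in $S_i$. Hence $x_i$ has at most $Rt/d$ cycles longer than $b_i$, and these cover at most $n_3Rt/d$ summands.

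By the Riemann–Hurwitz formula, the three permutations have at most $t+2$ cycles in total. Counting the shorter cycles gives
$$\tfrac{31}{30}\,(1-n_3R/d)\,t\le t+2.$$
So $t\le61$ for large $k$. Since $t$ divides $d$, assumption (3) forces the type to be $(2,3,7)$. Then $x_3$ normally generates $\Delta$, so it has a cycle of length $7$. This gives $d\le Rt\le61R$, which fails for large $k$. ∎

**Lemma 4.2.** *For large $k$, there is no decomposition $W=W_1\otimes W_2$ with both dimensions greater than $1$ in which every $x_i$ acts as a product $B_i\otimes C_i$.*

*Proof.* Let the dimensions be $d'\le d''$, so that $d''\ge\sqrt d$. The matrices $B_i^{n_i}$ and $C_i^{n_i}$ are scalar, and (R2) applies to both triples.

Let $\Sigma_i$ be the spectrum of $B_i$. Let $\Theta_i$ be the set of eigenvalues of $C_i$ with multiplicity greater than $R$. Their multiplicities sum to at least $d''-n_3R>0$. Also $\Sigma_i\Theta_i\subseteq S_i$, so both sets have at most $a_i$ elements.

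If $|\Theta_3|<a_3$, then (R2) and the Cauchy–Schwarz inequality give
$$\tfrac{31}{30}(d''-n_3R)^2\le d''^{\,2}+2,$$
which fails for large $k$. Therefore $S_3=s\Theta_3$ for every $s\in\Sigma_3$.

It follows that $\Sigma_3$ lies in a coset of the group $T=\{z:zS_3=S_3\}$. By Lemma 3.1(1), $|T|<a_3$. Now (R2) gives $\frac{31}{30}d'^{\,2}\le d'^{\,2}+2$, so $d'\le7$. By (3) the type is $(2,3,7)$. In that case $T=1$, so $B_3$ is scalar. Then all the $B_i$ are scalar, contradicting irreducibility. ∎

## 5. Linear groups

Call a vector of multiplicities *asymmetric* if the following holds for $u\in(\mathbb Z/n)^\times$ and $\eta\in\mathrm{Hom}(\Delta,\mathbb C^\times)$: the three permutations $z\mapsto\eta(x_i)z^u$ of the sets $\mu_{n_i}$ all preserve the multiplicities only when $u=1$ and $\eta=1$.

The next proof adapts the idea of Gabber's theorem on representations of prime dimension [11, Theorem 1.6].

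**Proposition 5.1.** *Suppose that $m(k)$ is asymmetric for all large $k$. Then there are infinitely many $k$ such that every $W\in\mathrm{Irr}(m(k))$ is primitive and either has finite image or has Zariski closure containing $\mathrm{SL}(d_k,\mathbb C)$.*

*Proof.* By (R3) and Proposition 3.2, for infinitely many $k$ the integer $d=d_k$ has a prime factor
$$P>10\sqrt d+30.\tag{4}$$
Take such a $k$, large enough for asymmetry and for Lemmas 4.1 and 4.2.

Let $H$ be the Zariski closure of the image, and suppose that $H^\circ\ne1$. The determinant has finite image on $\Delta$, so $H^\circ\le\mathrm{SL}(d,\mathbb C)$. By Clifford theory and the two lemmas, $H^\circ$ is irreducible, hence semisimple.

Thus $W$ is a tensor product over the simple factors of $H^\circ$. Since $P^2>d$, exactly one tensor factor has dimension divisible by $P$. The corresponding simple factor is normal in $H$. Lemma 4.2 shows that it is all of $H^\circ$.

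Let $\varpi$ be the highest weight of $W$ and $h$ the Coxeter number. By Weyl's dimension formula, $P$ divides $\langle\varpi+\rho,\alpha^\vee\rangle$ for some positive root $\alpha$. Hence $P<a+h$, where $a=\langle\varpi,\alpha^\vee\rangle$.

Suppose that the rank $r$ is at least $2$. Then $\alpha$ lies in an irreducible subsystem of rank $2$. For the corresponding subalgebra, the highest weight vector generates a module with some highest weight $(w_1,w_2)$, where $a\le5\max(w_1,w_2)$. Therefore
$$d\ge\tfrac12(w_1+1)(w_2+1)(w_1+w_2+2)\ge a^2/50.$$
For exceptional groups $h\le30$. For classical groups $h\le2r$, and Weyl's formula gives $d\ge r^2/2$ unless $W$ is the natural module or its dual. Apart from these modules we obtain $P<\sqrt{50d}+\sqrt{8d}+30$, contrary to (4).

So $H^\circ$ has rank $1$, or is a special orthogonal, symplectic or special linear group on $W$. In the first three cases $W|_{H^\circ}$ is self-dual. Then $W^*\cong W\otimes\eta$ for a character $\eta$ of $\Delta$. Since $n>2$, this contradicts asymmetry. ∎

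We next pass to finite quotients. For a multiple $\nu$ of $n$, we identify $\mathrm{Gal}(\mathbb Q(\mu_\nu)/\mathbb Q)$ with $(\mathbb Z/\nu)^\times$.

**Proposition 5.2.** *Let $V\in\mathrm{Irr}(m)$ have finite image and character values in $E=\mathbb Q(\mu_\nu)$. Suppose that $m(k)$ is asymmetric with positive entries, and that the Zariski closure of the image of $W=\Phi_k(V)$ contains $\mathrm{SL}(d,\mathbb C)$, where $d=d_k$. Let $p$ be a sufficiently large prime such that either*

* *(a) $p\equiv1\pmod{d\nu}$, or*
* *(b) the type is $(2,3,7)$, $\nu=42$ and $p\equiv2\pmod{21}$.*

*Then there is a surface kernel $N$ with quotient $\mathrm{PSL}(d,p)$ or $\mathrm{PSL}(d,p^6)$, respectively. An element $\sigma\in\mathcal G$ fixes $N$ if and only if some $\tau\in\langle-1,p\rangle\le(\mathbb Z/\nu)^\times$ satisfies*
$$\tau\equiv\chi(\sigma)\pmod n\qquad\text{and}\qquad V^\sigma\cong{}^\tau V.\tag{5}$$

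*Proof.* By (1), the character of $W$ takes values in $E$, and the complex conjugate of $W$ is $W^*$. Let $\overline W$ be the reduction at a prime $\mathfrak p$ of $E$ over $p$. Let $N$ be the kernel of the associated projective representation.

In case (a), apply (R4) to $[\Delta,\Delta]$, which has finite index. The image of $\overline W$ contains $\mathrm{SL}(d,p)$. Its determinants are $n$-th roots of unity, hence $d$-th powers in $\mathbb F_p$. Thus $\Delta/N\cong\mathrm{PSL}(d,p)$.

In case (b), $\Delta$ is perfect. Suppose that $\tau\in\mathrm{Gal}(E/\mathbb Q)$ fixes all adjoint traces. Then the projective image of $(W,{}^\tau W)$ is not Zariski dense in $\mathrm{PGL}(d,\mathbb C)^2$. By Goursat's lemma, ${}^\tau W$ is $W$ or $W^*$, and asymmetry gives $\tau=\pm1$. So the adjoint trace field contains the maximal real subfield of $E$. The class of $p$ has order $6$ both in $(\mathbb Z/42)^\times$ and modulo $\pm1$. Hence (R4) gives $\Delta/N\cong\mathrm{PSL}(d,p^6)$.

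In both cases every $n_i$-th root of unity is an eigenvalue of $x_i$ on $\overline W$. So $x_i$ has projective order $n_i$, and $N$ is a surface kernel.

By (1), $W^\sigma\cong\Phi_k^{(\chi(\sigma))}(V^\sigma)$. There are only finitely many $V^\sigma$, because their images have the same order. Thus the representations $W^\sigma$ and ${}^\tau W\otimes\eta$ form a finite set of irreducible representations, independent of $p$, with characters in $E$. For large $p$, non-isomorphic members of this set have different characters modulo $\mathfrak p$.

The automorphism group of $\mathrm{PSL}(d,\mathbb F_{\mathfrak p})$ is generated by $\mathrm{PGL}(d,\mathbb F_{\mathfrak p})$, the Frobenius map and the inverse transpose. Also, every character $\Delta\to\mathbb F_{\mathfrak p}^\times$ lifts to $\mu_n$. Consequently $\sigma$ fixes $N$ if and only if
$$W^\sigma\cong{}^\tau W\otimes\eta\quad\text{for some }\tau\in\langle-1,p\rangle\text{ and some }\eta.$$

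The eigenvalues of $x_i$ on the two sides arise from those on $W$ by $z\mapsto z^{\chi(\sigma)}$ and $z\mapsto\eta(x_i)z^\tau$. By asymmetry, an isomorphism requires $\eta=1$ and $\tau\equiv\chi(\sigma)\pmod n$. The condition then reads
$$\Phi_k^{(\tau)}(V^\sigma)\cong\Phi_k^{(\tau)}({}^\tau V).$$
Each operation in $\Phi_k^{(\tau)}$ is invertible, so this is equivalent to $V^\sigma\cong{}^\tau V$. ∎

## 6. Hurwitz curves

In this section the type is $(2,3,7)$, so $\Delta$ is perfect. We encode $K$ in a Heisenberg representation.

**Lemma 6.1.** *For every number field $K$ there is an irreducible representation $V$ of $\Delta$, with finite image and rational character, such that $V^\sigma\cong V$ if and only if $\sigma\in\mathcal G_K$. Its multiplicity vector $m$ has positive entries and satisfies $(m,m)<0$.*

*Proof.* Take $\Lambda_K$ from Lemma 2.2, and let $\Lambda$ be the intersection of its Galois conjugates. Let $g$ be the genus of $\Lambda\backslash\mathbb H$. Choose a prime $\ell>|\Delta:\Lambda|^2$, and put $C=\Lambda[\ell]$ and $A=\Lambda/C$. Both $\Lambda$ and $C$ are fixed by $\mathcal G$.

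*Step 1: a set with stabilizer $\mathcal G_K$.* No nontrivial element of $\Delta/\Lambda_K$ acts as a scalar on $H^1(\Lambda_K,\mathbb F_\ell)$. Indeed, the action is faithful and symplectic, and Hurwitz curves are not hyperelliptic. The nontrivial elements have fewer than $\ell$ eigenspaces in total, so some class lies in none of them.

Restriction to $\Lambda$ is injective, and this class defines a hyperplane $B_0<A$ whose stabilizer in $\Delta$ is $\Lambda_K$. An element of $\mathcal G$ preserving the $\Delta$-orbit of $B_0$ therefore fixes $\Lambda_K$, and so lies in $\mathcal G_K$.

Let $O$ be the union of the $\mathcal G_K$-conjugates of this orbit. Its stabilizer in $\mathcal G$ is exactly $\mathcal G_K$. The stabilizers in $\Delta$ of its members are surface kernels, so each $\langle x_i\rangle$ acts freely on $O$.

*Step 2: a projective representation.* The intersection form on $J=H_1(C,\mathbb F_2)$ is preserved by $\Delta$. It is also preserved by every $\phi_\sigma$, being the Weil pairing on $2$-torsion. Since $|A|$ is odd, there is an orthogonal decomposition
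$$J=J^A\oplus\bigoplus_BJ_B.$$
Here $B$ runs over the hyperplanes of $A$, and $J_B$ is the sum of the irreducible $A$-submodules with kernel $B$. Transfer and the Riemann–Hurwitz formula give $\dim J_B=2(\ell-1)(g-1)>0$.

Put $M=\bigoplus_{B\in O}J_B$ and $|M|=f^2$. Let $D$ be the kernel of the projection $C\to M$. Then $\Delta/D$ is an extension of $Q=\Delta/C$ by $M$. The subgroups $D$ and the sets $O$ determine each other, so $D$ has stabilizer $\mathcal G_K$.

By the Stone–von Neumann theorem, $M$ has a unique irreducible projective representation whose commutator pairing is the intersection form. It is faithful and has dimension $f$. The normalizer of $M$ in $\mathrm{PGL}(f,\mathbb C)$ is an extension of $\mathrm{Sp}(M)$ by $M$. Extending the representation to $\Delta/D$ amounts to identifying $\Delta/D$ with the pullback of this extension to $Q$.

The normal subgroup $A$ of $Q$ has odd order and $M^A=0$. Hence $H^2(Q,M)=H^1(Q,M)=0$. So an extension $\Pi:\Delta/D\to\mathrm{PGL}(f,\mathbb C)$ exists and is unique up to equivalence. By uniqueness, $\Pi$ is invariant under $\mathrm{Aut}(\mathbb C)$ and under $\mathcal G_K$. Its kernel in $\Delta$ meets $C$ in $D$, so no other element of $\mathcal G$ fixes it.

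*Step 3: a linear lift.* The matrix algebra of size $f$ is the tensor product of the algebras spanned by the lifts of the $J_B$, for $B\in O$. The group $\langle x_i\rangle$ permutes these factors freely. Thus $\Pi(x_i)$ is represented by the cyclic shift $X_i$ of a decomposition $\mathbb C^f=U_i^{\otimes n_i}$.

As $n_i$ is prime, every nontrivial power of $X_i$ has trace $\dim U_i\le\sqrt f$. In particular, $X_i$ is the unique lift of $\Pi(x_i)$ with trace $\dim U_i$. This normalization is invariant under $\mathrm{Aut}(\mathbb C)$, so all words in the $X_i$ have rational trace.

The scalar $c=X_1X_2X_3$ is therefore rational. Taking determinants gives $c=\pm1$. The matrices $cX_1,X_2,X_3$ define a representation $V$ of $\Delta$ with finite image and rational character. Since $\Delta$ is perfect, $V$ is the only linear lift of $\Pi$. Its stabilizer is therefore $\mathcal G_K$.

Finally, $f\ge2^{|O|}>126$. The trace bound shows that all multiplicities are positive, and that
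$$(m,m)=\sum_i\frac1{n_i}\sum_{j=0}^{n_i-1}|\operatorname{tr}V(x_i^j)|^2-f^2\le-\frac{f^2}{42}+3f<0.\qquad∎$$

*Proof of Theorem 1.1.* Take $V$ and $m$ from Lemma 6.1. Recall that $S_3=\mu_7\setminus\{\zeta^6\}$ and that $\beta$ is a multiple of $e_{22}-e_{23}$.

For large $k$, the eigenvalue $\zeta^6$ of $x_3$ has strictly smaller multiplicity in $m(k)$ than the others. The multiplicities of $\omega$ and $\omega^2$ for $x_2$ differ, because
$$(m(k),\beta)=(m,\beta)+k(m,\delta)(\beta,\beta)\ne0.$$
Since $\Delta$ has no nontrivial linear characters, $m(k)$ is asymmetric.

We claim that $W=\Phi_k(V)$ has infinite image for large $k$. Write $\xi_{ij}=\exp(2\pi\sqrt{-1}\,\theta_{ij})$ with $0\le\theta_{ij}<1$. Suppose that the image is finite. By the Chevalley–Weil formula, the number
$$\sum_{i,j}m(k)_{ij}\theta_{ij}-d_k$$
is the multiplicity of $W$ or $W^*$ in the holomorphic differentials of the associated curve. So it is nonnegative. By Proposition 3.2, however, its ratio to $d_k$ tends to
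$$\tfrac14+\tfrac13+\tfrac5{14}-1=-\tfrac5{84}.$$
This proves the claim.

Proposition 5.1 now gives infinitely many $k$ for which Proposition 5.2(b) applies. Here $\langle-1,p\rangle=(\mathbb Z/42)^\times$, and ${}^\tau V\cong V$ for every $\tau$. Condition (5) thus reduces to $V^\sigma\cong V$, that is, to $\sigma\in\mathcal G_K$. The Hurwitz curve $N\backslash\mathbb H$ has automorphism group $\mathrm{PSL}(d_k,p^6)$ and field of moduli $K$. ∎

## 7. Proof of Theorem 1.2

The type is again arbitrary. This time we exclude finite images by varying $V$.

**Lemma 7.1.** *For every number field $K$ there is an asymmetric vector $m$ with positive entries, with $(m,m)<0$, and with $d(m)$ a power of a prime greater than $126$, such that the following holds. Infinitely many $V\in\mathrm{Irr}(m)$ have finite image and a kernel whose stabilizer lies in $\mathcal G_K$.*

*Proof.* Apply Lemma 2.1 to $\Lambda_K$, obtaining $\ell$ and $\Gamma$. Put $C=\Lambda_K[\ell]$, $f=|\Delta:\Gamma|$ and $X=\Gamma\backslash\mathbb H$. By Lemma 2.2, each $x_i$ fixes at least $\ell^2$ cosets of $\Gamma$.

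Each fixed coset gives a canonical elliptic generator of $\Gamma$ conjugate to $x_i$. For each $i$, choose three of these generators and a primitive $n_i$-th root of unity $\zeta_i$. Give them the values $\zeta_i,\zeta_i,\zeta_i^{-2}$, and give all other canonical generators the value $1$. This defines a character $\lambda$ of $\Gamma$.

Let $g_1,\dots,g_f$ represent $\Delta/\Gamma$. The maps $z\mapsto g_j^{-1}z$ induce distinct nonconstant holomorphic maps $C\backslash\mathbb H\to X$. Since $X$ has genus at least $2$, they induce distinct maps on first homology [16]. Choose $\psi\in H^1(X,\mathbb Z)$ with pairwise distinct pullbacks. These remain distinct modulo every large prime $r$.

View $\psi$ as a homomorphism $\Gamma\to\mathbb Z$. It vanishes on elliptic elements. Put
$$V_r=\mathrm{Ind}_\Gamma^\Delta\big(\lambda\cdot\exp(2\pi\sqrt{-1}\,\psi/r)\big).$$
For large $r$, the restriction of $V_r$ to $C$ is a sum of $f$ characters with distinct $r$-parts. Hence $V_r$ is irreducible. Its image is finite, with $r$ as the largest prime divisor of its order, so the $V_r$ are pairwise non-isomorphic.

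The Sylow $r$-subgroup of the image is normal and diagonal, with distinct weights. Its centralizer is therefore the diagonal subgroup, which is the image of $C$. So an element of $\mathcal G$ fixing $\ker V_r$ fixes $C$. It then fixes $\Lambda_K$, because $\Lambda_K/C$ is the normal Sylow $\ell$-subgroup of $\Delta/C$. Hence it lies in $\mathcal G_K$.

The spectrum of $x_i$ on $V_r$ is its spectrum on $\mathbb C[\Delta/\Gamma]$, with three eigenvalues $1$ replaced by $\zeta_i,\zeta_i,\zeta_i^{-2}$. Thus the multiplicity vector $m$ is independent of $r$. As $x_i$ has at least $\ell^2$ fixed points, the eigenvalue $1$ has strictly largest multiplicity. Among the primitive $n_i$-th roots of unity, $\zeta_i$ has strictly largest multiplicity. So $m$ is asymmetric.

By Lemma 2.1(1), nontrivial powers of $x_i$ have traces of absolute value at most $f/\ell$. Since $\ell>n_i$, all entries of $m$ are positive. Moreover,
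$$(m,m)\le f^2\big(-\tfrac1{42}+\tfrac3{\ell^2}\big)<0.\qquad∎$$

Take $m$ from Lemma 7.1. It satisfies (3). The vector $m(k)$ is polynomial in $k$, with $m(0)=m$, and there are only finitely many pairs $(u,\eta)$. Hence $m(k)$ is asymmetric for all large $k$. Fix a large $k$ as in Proposition 5.1, and put $d=d_k$.

Only finitely many members of $\mathrm{Irr}(m(k))$ have finite image. Indeed, such an image is primitive, so its abelian normal subgroups are scalar. Its scalar subgroup has order at most $dn$. Jordan's theorem therefore bounds its order. The finitely generated group $\Delta$ has only finitely many irreducible representations with image of bounded order.

Since $\Phi_k$ is injective, we can choose $V$ in Lemma 7.1 so that $\Phi_k(V)$ has infinite image. Choose $\nu$ as in Proposition 5.2. For every large prime $p\equiv1\pmod{d\nu}$, that proposition gives a surface kernel $N$ with $\Delta/N\cong\mathrm{PSL}(d,p)$.

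If $\sigma$ fixes $N$, then (5) shows that $\sigma$ fixes $\ker V$. Hence $\sigma\in\mathcal G_K$, and the field of moduli contains $K$. Every nontrivial element of $\mathcal G$ lies outside some $\mathcal G_K$, so the action is faithful. ∎
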